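\documentclass[letterpaper,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\HH}{\mathcal{H}_1(\alpha)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\numberwithin{equation}{section}

\title[A Short Proof for Exceptional Directions]{A short proof of the dimension bounds for exceptional directions of the Teichm\"uller flow}
\author{Claude}
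\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik: on any translation surface, the directions whose Birkhoff averages under the Teichm\"uller flow deviate from the space average by a fixed amount form a set of Hausdorff dimension less than $1$, uniformly outside finitely many affine invariant submanifolds. The proof iterates one weighted inequality for a height function. Their theorem on Lyapunov exponents follows in a few lines, without the hypothesis of strong irreducibility. A different choice of weight gives their bound of $1/2$ for directions that diverge on average.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

An ergodic theorem leaves out a null set of orbits, and Hausdorff dimension is a finer measure of how large this set is. For the Teichm\"uller geodesic flow, one wants such information about the circle of directions at a single translation surface. The surfaces which arise in applications, for instance from rational billiards, form a null set themselves.

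The first results of this kind concerned excursions to infinity. Masur \cite{Masur} bounded the dimension of the non-uniquely ergodic directions by $1/2$. Athreya \cite{Athreya} showed that the directions which spend a given fraction of a long time interval outside a large compact set have exponentially small measure. His tool was a height function of the type introduced in \cite{EskinMargulisMozes} and brought to strata in \cite{EskinMasur}. On the space of lattices, Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} used height functions to bound the dimension of the orbits which diverge on average.

General observables became accessible through the work of Eskin, Mirzakhani and Mohammadi \cite{EskinMirzakhani,EMM}. Building on it, Chaika and Eskin \cite{ChaikaEskin} proved that the theorems of Birkhoff and Oseledets hold in almost every direction on every surface. Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik \cite{AAEKMU} then showed that deviations of a fixed size occur only on a set of directions of dimension less than $1$. On homogeneous spaces, where effective equidistribution is available, Kim and Mor \cite{KimMor} recently obtained sub-Gaussian deviation bounds by a martingale argument.

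In this article we give short proofs of Theorems 1.1, 1.4 and 1.7 of \cite{AAEKMU}. No rate of equidistribution is used.

\subsection*{Formulation of Results}

Let $\HH$ be a stratum of translation surfaces of area $1$, with its action of $\SL$. We write
\[
g_t=\begin{pmatrix} e^t&0\\0&e^{-t}\end{pmatrix},\quad
r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\quad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
\check h_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
By \cite{EMM}, the orbit closures of this action are the \textbf{affine invariant submanifolds}. Throughout, $\M\subseteq\HH$ is one of them, $\nu_\M$ is its affine probability measure, and $\nu_\M(f)=\int f\,d\nu_\M$. Functions are real valued, and $\dim_H$ is Hausdorff dimension.

\subsection*{Birkhoff's Ergodic Theorem}

The main result is the following.

\begin{theorem}[Theorem 1.1 in \cite{AAEKMU}]\label{thm:birkhoff}
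Let $f$ be a bounded continuous function on $\M$ and let $\e>0$. There are affine invariant submanifolds $\NN_1,\dots,\NN_k\subsetneq\M$ and $\delta\in(0,1)$ such that every $\omega\in\M\setminus\bigcup_i\NN_i$ satisfies
\[
\dim_H\set{\theta\in[0,2\pi]:\limsup_{T\to\infty}\left|\frac1T\int_0^Tf(g_tr_\theta\omega)\,dt-\nu_\M(f)\right|\geq\e}\leq\delta.
\]
\end{theorem}

If $\M$ is the orbit closure of $\omega$, then $\omega$ lies in none of the $\NN_i$. Letting $\e\to0$ recovers \cite[Theorem 1.1]{ChaikaEskin}, which our proof does not use.

\subsection*{Oseledets' Theorem for the Kontsevich-Zorich Cocycle}

Let $V$ be a nonzero continuous $\SL$-invariant subbundle, over $\M$, of an exterior power of the Hodge bundle. The \textbf{Kontsevich-Zorich cocycle} $A_V(g,x)\colon V_x\to V_{gx}$ is parallel transport for the Gauss-Manin connection. As in \cite{AAEKMU}, its operator norm is taken with respect to the Hodge norms on the two fibers. Let $\lambda_V$ be its top Lyapunov exponent for the flow $g_t$ and the measure $\nu_\M$.

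\begin{theorem}[cf.\ Theorem 1.4 in \cite{AAEKMU}]\label{thm:oseledets}
Let $\e>0$. There are affine invariant submanifolds $\NN_1,\dots,\NN_k\subsetneq\M$ and $\delta\in(0,1)$ such that every $\omega\in\M\setminus\bigcup_i\NN_i$ satisfies
\[
\dim_H\set{\theta\in[0,2\pi]:\limsup_{t\to\infty}\frac{\log\norm{A_V(g_t,r_\theta\omega)}}{t}\geq\lambda_V+\e}\leq\delta.
\]
\end{theorem}

In \cite{AAEKMU}, the cocycle $A_V$ is also assumed to be strongly irreducible.

\subsection*{Divergent Trajectories}

The orbit of $x\in\HH$ \textbf{diverges on average} if, for each compact set $Q$, the measure of $\set{t\in[0,T]:g_tx\in Q}$ is $o(T)$ as $T\to\infty$.

\begin{theorem}[Theorem 1.7 in \cite{AAEKMU}]\label{thm:divergent}
For every $\omega\in\HH$,
\[
\dim_H\set{\theta\in[0,2\pi]:\text{the orbit of }r_\theta\omega\text{ diverges on average}}\leq 1/2.
\]
\end{theorem}

Apisa and Masur \cite{ApisaMasur} proved that equality holds.

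\subsection*{Outline of Proofs and Paper Organization}

The proof of Theorem~\ref{thm:birkhoff} in \cite{AAEKMU} has three parts. Section 3 of that paper bounds the dimension of the directions which often leave a large compact set. Section 5 proves a version of the Chaika-Eskin theorem which is uniform over that set. Section 6 treats the recurrent directions by an independence lemma and a count of the possible sets of bad times.

We replace these three parts with the single inequality \eqref{eq:main}. Cut each orbit into segments of a fixed length $T$, and give each segment a weight $w\leq2$ which is exponential in the deviation of its average. Let $u$ be a height function. Where $u$ is bounded, the weight has mean less than $1$ along a horocycle arc, but the mean of $u$ may grow by an additive constant. Where $u$ is large, we know only that $w\leq2$, but $u$ contracts on average by a factor close to $4$. For a large constant $R$, the weighted mean of $R+u$ therefore contracts at \emph{every} point. Iterating this inequality counts the intervals needed to cover the exceptional set.

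This argument needs only the first moment of the deviation. Its inputs are two results of \cite{EMM}, stated in Section~\ref{sec:inputs}: the existence of height functions, and equidistribution in the mean over a horocycle arc. Both also underlie \cite{AAEKMU}, where the first is quoted and the proof of the second is extended to obtain \cite[Theorem 5.1]{AAEKMU}. We use no result of \cite{AAEKMU}, \cite{ChaikaEskin} or \cite{KKLM}.

Several ideas are borrowed. From \cite{AAEKMU} we keep the passage to horocycles, the cutting of orbits into segments, and the observation that the average over a segment is nearly constant on short arcs. Lemma~\ref{lem:covering} is a weighted form of the covering arguments for divergent orbits in \cite{KKLM} and in the work of Khalil \cite{KhalilCurves,KhalilFractals}. Combining an exponential weight with a drift inequality is a standard route to large deviations for Markov chains; see \cite{KontoyiannisMeyn}. Bounding a subadditive cocycle by Birkhoff integrals is also classical; see for instance \cite{Furman}. Finally, Chaika and Eskin point out that strong irreducibility enters their own argument through the lower bound on the exponent.

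Section~\ref{sec:prelim} reduces Theorem~\ref{thm:birkhoff} to a statement about horocycles, which is proved in Sections~\ref{sec:covering} and~\ref{sec:birkhoff}. Theorems~\ref{thm:oseledets} and~\ref{thm:divergent} are proved in Sections~\ref{sec:oseledets} and~\ref{sec:divergent}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to horocycles}

For a bounded continuous function $f$ on $\M$, put
\[
D_Tf(x)=\nu_\M(f)-\frac1T\int_0^Tf(g_tx)\,dt.
\]
We deduce Theorem~\ref{thm:birkhoff} from the following one-sided statement.

\begin{theorem}\label{thm:horocycle}
Let $\vp\in C_c(\M)$ take values in $[0,1]$, and let $0<\eta\leq1/2$. There are affine invariant submanifolds $\NN_1,\dots,\NN_k\subsetneq\M$ and $\delta\in(0,1)$ such that every $x\in\M\setminus\bigcup_i\NN_i$ satisfies
\[
\dim_H\set{s\in[0,1):\limsup_{\tau\to\infty}D_\tau\vp(h_sx)>4\eta}\leq\delta.
\]
\end{theorem}

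We will use the matrix identities
\begin{equation}\label{eq:identities}
g_th_s=h_{e^{2t}s}\,g_t,\qquad
g_tr_\theta=\check h_{-e^{-2t}\tan\theta}\;g_{t+\log\cos\theta}\;h_{\tan\theta}\quad(0\leq\theta<\pi/4),
\end{equation}
and the uniform continuity of any $\vp\in C_c(\M)$:
\begin{equation}\label{eq:uc}
\sup_{y\in\M}|\vp(gy)-\vp(y)|\to0\quad\text{as }g\to\mathrm{Id}\text{ in }\SL.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:birkhoff} assuming Theorem~\ref{thm:horocycle}]
After an affine change of $f$ and a decrease of $\e$, we may assume that $0\leq f\leq1$ and $\e=5\eta$ with $\eta\leq1/2$. Choose $\chi\in C_c(\M)$ with $0\leq\chi\leq1$ and $\nu_\M(1-\chi)<\eta$. Put $\vp_1=\chi f$ and $\vp_2=\chi(1-f)$. The functions $f-\vp_1$ and $(1-f)-\vp_2$ lie between $0$ and $1-\chi$, and $-D_Tf=D_T(1-f)$. Hence
\[
|D_Tf|\leq\max\set{D_T\vp_1,D_T\vp_2}+\nu_\M(1-\chi).
\]
Let $x\in\M$ and $\theta\in[0,\pi/4)$. By \eqref{eq:identities} and \eqref{eq:uc}, the difference $D_T\vp_i(r_\theta x)-D_T\vp_i(h_{\tan\theta}x)$ tends to $0$ as $T\to\infty$. So if $\limsup_T|D_Tf(r_\theta x)|\geq5\eta$, then $\tan\theta$ belongs to the set in Theorem~\ref{thm:horocycle} for $\vp_1$ or for $\vp_2$.

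Take all the submanifolds which that theorem provides for $\vp_1$ and $\vp_2$, and the larger of the two values of $\delta$. If $\omega$ avoids these submanifolds, then so do the points $x=r_{m\pi/4}\omega$, $0\leq m\leq7$. Since $\arctan$ is Lipschitz, the exceptional set has dimension at most $\delta$ in each of the eight arcs $[m\pi/4,(m+1)\pi/4)$.
\end{proof}

\subsection{Two results of Eskin, Mirzakhani and Mohammadi}\label{sec:inputs}

The first result concerns the mean over an entire arc. It gives no rate and makes no claim about individual orbits.

\begin{theorem}[Theorem 2.11 in \cite{EMM}, with $r=1$]\label{thm:EMM}
Let $\vp\in C_c(\M)$ and $\kappa>0$. There are affine invariant submanifolds $\NN_1,\dots,\NN_k\subsetneq\M$ with the following property. For each compact set $F\subset\M\setminus\bigcup_i\NN_i$, there is $T_0$ such that
\[
\left|\int_0^1D_T\vp(h_sx)\,ds\right|<\kappa\qquad\text{for all }T>T_0\text{ and }x\in F.
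\]
\end{theorem}

The statement in \cite{EMM} is for $\vp\in C_c(\HH)$. As $\M$ is closed, each function in $C_c(\M)$ has such an extension.

\begin{proposition}[Proposition 2.13 in \cite{EMM}]\label{prop:EMM}
Let $\NN\subset\HH$ be an affine invariant submanifold or the empty set. There is a function $u_\NN\colon\HH\to[1,\infty]$, infinite exactly on $\NN$, with the following properties.
\begin{enumerate}
\item For each $\ell>0$, the closure of $\set{u_\NN\leq\ell}$ is a compact subset of $\HH\setminus\NN$.
\item There is $b>0$ such that for each $c\in(0,1)$ there is $t_0$ with
\[
\frac1{2\pi}\int_0^{2\pi}u_\NN(g_tr_\theta x)\,d\theta\leq c\,u_\NN(x)+b\qquad\text{for all }t>t_0\text{ and }x\notin\NN.
\]
\item For each compact set $B\subset\SL$, there is $\sigma\geq1$ such that $u_\NN(gx)\leq\sigma u_\NN(x)$ for all $g\in B$ and all $x$.
\end{enumerate}
\end{proposition}

In \cite{EMM}, property (3) is stated for one neighborhood of the identity. Every compact set lies in a power of that neighborhood.

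\section{Height Functions and Coverings}\label{sec:covering}

In this section we discretize the height function inequality and prove our covering lemma. Given an integer $N\geq2$, we use the notation
\[
T=\tfrac12\log N,\qquad I_j=\left[\tfrac jN,\tfrac{j+1}N\right),\qquad\gamma_j=g_Th_{j/N}\qquad(0\leq j<N).
\]
By \eqref{eq:identities}, the map $g_T$ takes a horocycle arc of length $1$ to $N$ such arcs:
\begin{equation}\label{eq:renormalize}
g_Th_s=h_{Ns-j}\,\gamma_j,\qquad\text{and }Ns-j\in[0,1)\text{ for }s\in I_j.
\end{equation}

\subsection{Estimates for sums over horocycle arcs}

Let $B$ be the compact set of products $h_pg_q\check h_r$ with $|p|,|q|,|r|\leq1$. If $s\in I_j$ and $\theta=\arctan s$, then \eqref{eq:identities} and \eqref{eq:renormalize} give
\[
\gamma_j=h_{j-Ns}\,g_{-\log\cos\theta}\,\check h_{s/N}\;g_Tr_\theta\in B\,g_Tr_\theta.
\]
Suppose that $u\geq0$ is measurable and $u(gx)\leq\sigma u(x)$ for all $g\in B$ and all $x$. Then $u(\gamma_jx)\leq\sigma u(g_Tr_\theta x)$. Integrating over $s\in[0,1)$ and using $ds\leq2\,d\theta$, we get
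\begin{equation}\label{eq:compare}
\frac1N\sum_{j=0}^{N-1}u(\gamma_jx)\leq2\sigma\int_0^{2\pi}u(g_Tr_\theta x)\,d\theta.
\end{equation}

\begin{lemma}\label{lem:height}
Let $\NN_1,\dots,\NN_k\subsetneq\M$ be affine invariant submanifolds and let $X=\M\setminus\bigcup_i\NN_i$. There are $u\colon X\to[1,\infty)$ and $b>0$ such that each set $\set{u\leq\ell}$ lies in a compact subset of $X$, and for all sufficiently large $N$,
\[
\frac1N\sum_{j=0}^{N-1}u(\gamma_jx)\leq\frac{u(x)}4+b\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Let $u=u_\emptyset+\sum_iu_{\NN_i}$. The claim about sublevel sets follows from Proposition~\ref{prop:EMM}(1), and properties (2) and (3) pass to finite sums. Apply \eqref{eq:compare}, and then (2) with $c=1/(16\pi\sigma)$.
\end{proof}

\subsection{A Weighted Covering Lemma}

Let $X\subseteq\HH$ be an $\SL$-invariant set. For a bounded function $w\colon X\to[0,\infty)$, which we call a \textbf{weight}, define
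\[
w_j(x)=\sup_{s\in I_j}w(h_sx),\qquad W_n(x)=\prod_{i=0}^{n-1}w(g_{iT}x).
\]

\begin{lemma}\label{lem:covering}
Suppose that $v\colon X\to[1,\infty)$ and $\delta\geq0$ satisfy
\begin{equation}\label{eq:hypothesis}
\sum_{j=0}^{N-1}w_j(x)\,v(\gamma_jx)\leq N^\delta v(x)\qquad\text{for all }x\in X.
\end{equation}
Then, for every $x\in X$,
\[
\dim_H\set{s\in[0,1):W_n(h_sx)\geq1\text{ for infinitely many }n}\leq\delta.
\]
\end{lemma}

\begin{proof}
Let $\PP_n$ be the partition of $[0,1)$ into $N^n$ half-open intervals of equal length, and put
\[
Z_n(x)=\sum_{J\in\PP_n}\ \sup_{s\in J}W_n(h_sx).
\]
For $s\in I_j$, equation \eqref{eq:renormalize} gives $W_{n+1}(h_sx)=w(h_sx)\,W_n(h_{Ns-j}\gamma_jx)$. The map $s\mapsto Ns-j$ sends the intervals of $\PP_{n+1}$ inside $I_j$ bijectively to the intervals of $\PP_n$. Therefore
\[
Z_{n+1}(x)\leq\sum_{j=0}^{N-1}w_j(x)\,Z_n(\gamma_jx).
\]
Since $Z_0=1\leq v$, induction and \eqref{eq:hypothesis} give $Z_n\leq N^{\delta n}v$ on $X$.

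Each interval of $\PP_n$ which meets $\set{s:W_n(h_sx)\geq1}$ contributes at least $1$ to $Z_n(x)$, so there are at most $N^{\delta n}v(x)$ such intervals. For any $n_0$, those with $n\geq n_0$ cover the set in the statement. If $\beta>\delta$, the $\beta$-th powers of their lengths sum to at most $v(x)\sum_{n\geq n_0}N^{(\delta-\beta)n}$, which tends to $0$ as $n_0\to\infty$.
\end{proof}

\section{Large Deviations in Birkhoff's Theorem}\label{sec:birkhoff}

In this section we prove Theorem~\ref{thm:horocycle}. Fix $\vp$ and $\eta$ as in its statement. Let $\NN_1,\dots,\NN_k$ be given by Theorem~\ref{thm:EMM} with $\kappa=\eta/2$, and put $X=\M\setminus\bigcup_i\NN_i$. With $T=\frac12\log N$ as before, our weight is
\[
w=\exp\left(\eta D_T\vp-4\eta^2\right).
\]
Since $|D_T\vp|\leq1$ and $\eta\leq1/2$, we have $w\leq2$ for every $N$.

\subsection{The Mean of the Weight}

\begin{lemma}\label{lem:mean}
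Let $F\subset X$ be compact. For all sufficiently large $N$,
\[
\frac1N\sum_{j=0}^{N-1}w_j(x)\leq1-\eta^2\qquad\text{for all }x\in F.
\]
\end{lemma}

\begin{proof}
Let $m(r)=\sup\set{|\vp(h_py)-\vp(y)|:|p|\leq r,\ y\in\M}$. Then $m\leq1$, and $m(r)\to0$ as $r\to0$ by \eqref{eq:uc}. If $s,s'\in I_j$, then $g_th_s=h_pg_th_{s'}$ with $|p|\leq e^{2(t-T)}$. Hence
\[
|D_T\vp(h_sx)-D_T\vp(h_{s'}x)|\leq\frac1T\int_0^Tm(e^{-2t})\,dt,
\]
and the right side is at most $\eta/2$ for large $N$. Put $d_j=\sup_{s\in I_j}D_T\vp(h_sx)\in[-1,1]$. By Theorem~\ref{thm:EMM}, for large $N$ and all $x\in F$,
\[
\frac1N\sum_jd_j\leq\int_0^1D_T\vp(h_sx)\,ds+\frac\eta2\leq\eta.
\]
Using $1+y\leq e^y\leq1+y+y^2$ for $|y|\leq1$, and $\eta\leq 1/2$, we conclude that
\[
\frac1N\sum_jw_j(x)=\frac{e^{-4\eta^2}}N\sum_je^{\eta d_j}\leq e^{-4\eta^2}(1+2\eta^2)\leq e^{-2\eta^2}\leq1-\eta^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:horocycle}}

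Let $u$ and $b$ be given by Lemma~\ref{lem:height}; they do not depend on $N$. Put $R=4b/\eta^2$, and choose a compact set $F\subset X$ which contains $\set{u\leq8R}$. Now fix $N$ large enough for both Lemma~\ref{lem:height} and Lemma~\ref{lem:mean}. Then
\[
\frac1N\sum_jw_j(x)\leq1-\eta^2+\frac{u(x)}{4R}\qquad\text{for all }x\in X.
\]
Indeed, for $x\in F$ this follows from Lemma~\ref{lem:mean}, and for $x\notin F$ the last term exceeds $2$.

Let $v=R+u$. Using $w_j\leq2$, Lemma~\ref{lem:height} and $2b=\eta^2R/2$, we obtain, for every $x\in X$,
\begin{equation}\label{eq:main}
\begin{split}
\frac1N\sum_jw_j(x)\,v(\gamma_jx)
&\leq R\left(1-\eta^2+\frac{u(x)}{4R}\right)+2\left(\frac{u(x)}4+b\right)\\
&=\left(1-\frac{\eta^2}2\right)R+\frac34u(x)
\ \leq\ \left(1-\frac{\eta^2}2\right)v(x).
\end{split}
\end{equation}
This is \eqref{eq:hypothesis} with
\[
\delta=1+\frac{\log(1-\eta^2/2)}{\log N}\in(0,1),
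\]
a number which does not depend on $x$.

Finally, $\sum_{i<n}D_T\vp(g_{iT}y)=nD_{nT}\vp(y)$ for every $y\in X$, so
\[
W_n(y)=\exp\big(\eta n\,(D_{nT}\vp(y)-4\eta)\big).
\]
As $\vp$ is bounded, $\limsup_{\tau}D_\tau\vp(y)=\limsup_nD_{nT}\vp(y)$. If this number exceeds $4\eta$, then $W_n(y)\geq1$ for infinitely many $n$. Taking $y=h_sx$ and applying Lemma~\ref{lem:covering} proves Theorem~\ref{thm:horocycle}, and with it Theorem~\ref{thm:birkhoff}.\qed

\begin{remark}
The count of intervals in Lemma~\ref{lem:covering} also gives a bound at finite times. For all $x\in X$ and $n\geq1$, the set $\set{s\in[0,1):D_{nT}\vp(h_sx)\geq4\eta}$ has Lebesgue measure at most $(1-\eta^2/2)^n(R+u(x))$.
\end{remark}

\section{Large Deviations in Oseledets' Theorem}\label{sec:oseledets}

In this section we deduce Theorem~\ref{thm:oseledets} from Theorem~\ref{thm:birkhoff}. For $t\in\R$ and $x\in\M$, put $a_t(x)=\log\norm{A_V(g_t,x)}$. Each $a_t$ is continuous, because $V$ and the Hodge norm are. Moreover, for some constant $K$,
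\begin{equation}\label{eq:subadditive}
a_{t+t'}(x)\leq a_t(x)+a_{t'}(g_tx),\qquad|a_t(x)|\leq K|t|.
\end{equation}
The first inequality comes from the cocycle property. The second is Forni's bound on the variation of the Hodge norm \cite[Lemma 2.1$'$]{Forni}; see also \cite[Corollary 30]{ForniMatheus}.

\begin{proof}[Proof of Theorem~\ref{thm:oseledets}]
By the definition of $\lambda_V$, we have $a_t/t\to\lambda_V$ almost everywhere for $\nu_\M$. By bounded convergence, there is $L>0$ such that the bounded continuous function $f=a_L/L$ satisfies $\nu_\M(f)\leq\lambda_V+\e/2$.

Let $t>0$ and $n=\lfloor t/L\rfloor$. For $r\in[0,L]$, write $t=r+nL+r'$, where $|r'|\leq L$. By \eqref{eq:subadditive},
\[
a_t(x)\leq\sum_{i=0}^{n-1}a_L(g_{r+iL}x)+2KL.
\]
Averaging over $r\in[0,L]$ gives
\[
a_t(x)\leq\int_0^{nL}f(g_\tau x)\,d\tau+2KL.
\]
Hence $\limsup_ta_t(x)/t\geq\lambda_V+\e$ implies $\limsup_T\frac1T\int_0^Tf(g_\tau x)\,d\tau\geq\nu_\M(f)+\e/2$. Now apply Theorem~\ref{thm:birkhoff} to $f$ and $\e/2$.
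\end{proof}

\section{Dimension of the Divergent on Average Directions}\label{sec:divergent}

In this section we apply Lemma~\ref{lem:covering} to a weight which penalizes visits to a compact set. We need a height function with an explicit rate of contraction.

\begin{lemma}[Lemma 2.10 in \cite{Athreya}, after \cite{EskinMasur}]\label{lem:athreya}
Let $\eta\in(0,1)$. There are $c\geq1$ and a function $u\colon\HH\to[1,\infty)$, with relatively compact sublevel sets and with property (3) of Proposition~\ref{prop:EMM}, such that for each sufficiently large $t$ there is $b_t>0$ with
\[
\frac1{2\pi}\int_0^{2\pi}u(g_tr_\theta x)\,d\theta\leq ce^{-(1-\eta)t}u(x)+b_t\qquad\text{for all }x\in\HH.
\]
\end{lemma}

We have added $1$ to the function in \cite{Athreya}. For flat tori, one can use $1$ plus the reciprocal of the systole, as in \cite{EskinMargulisMozes}. The proof below also allows $u$ to depend on $t$, provided that $c$ and the constant $\sigma$ in \eqref{eq:compare} do not.

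\begin{proof}[Proof of Theorem~\ref{thm:divergent}]
Fix $\eta\in(0,1)$ and a large $N$, and put $a=4\pi\sigma cN^{-(1-\eta)/2}$. By \eqref{eq:compare} and Lemma~\ref{lem:athreya}, there is $b\geq a$ such that $\frac1N\sum_ju(\gamma_jx)\leq au(x)+b$ for all $x\in\HH$. Let $Q$ be a compact set containing $\set{h_sx:0\leq s\leq1,\ u(x)\leq b/a}$. Define $w=2a/b$ on $Q$ and $w=2$ elsewhere. Then
\[
\frac1N\sum_jw_j(x)\,u(\gamma_jx)\leq
\begin{cases}
(2a/b)\cdot2b&\text{if }u(x)\leq b/a,\\
2\cdot2au(x)&\text{if }u(x)>b/a.
\end{cases}
\]
Both bounds are at most $4au(x)$. So \eqref{eq:hypothesis} holds on $X=\HH$ with $v=u$ and
\[
\delta=\frac{\log(4aN)}{\log N}=\frac{1+\eta}2+\frac{\log(16\pi\sigma c)}{\log N}.
\]

Suppose that $\theta\in[0,\pi/4)$ and that the orbit of $r_\theta x$ diverges on average. Put $s=\tan\theta$. By \eqref{eq:identities}, there is a compact set $Q'$ such that, for every $i\geq0$ with $g_{iT}h_sx\in Q$, we have $g_tr_\theta x\in Q'$ for all $t\in[iT,(i+1)T]$. Hence the number of such $i<n$ is $o(n)$, and
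\[
W_n(h_sx)=2^n(a/b)^{o(n)}\to\infty.
\]
By Lemma~\ref{lem:covering}, applied at the points $x=r_{m\pi/4}\omega$ with $0\leq m\leq7$, the set in Theorem~\ref{thm:divergent} has dimension at most $\delta$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
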